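\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\def\Me{\mathcal M}
\def\Null{\mathcal N}
\def\Kb{\mathcal K}
\def\I{\mathcal I}
\def\J{\mathcal J}
\def\baire{\omega^\omega}
\def\mfb{\mathfrak b}
\def\mfc{\mathfrak c}
\def\mfd{\mathfrak d}
\def\ZFC{\mathsf{ZFC}}
\def\CH{\mathsf{CH}}
\def\GCH{\mathsf{GCH}}
\def\add{\mathrm{add}}
\def\cof{\mathrm{cof}}

\title[The Higher Dimensional Cicho\'n Diagram]{A Short Proof of the Higher Dimensional Cicho\'n Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Switzer defined 18 cardinal characteristics for sets of functions $f:\baire\to\baire$ and proved in $\ZFC$ that they form two diagrams resembling Cicho\'n's. In this note I give a short, self-contained proof of that theorem, valid for any proper ideal on any set. The diagrams are read off from four implications about individual reals. Three are immediate, and the fourth comes from writing out the entries of a slalom in a single list and taking the diagonal. I then use the same implications to show that all nine bounding numbers agree, as do all nine dominating numbers, when $\add(\Null)=\cof(\Null)$. Together with a theorem of Cummings and Shelah, this also recovers Switzer's conditional and consistency theorems.
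\end{abstract}

\maketitle

\section{Introduction}

A relation $R\subseteq A\times B$ determines two cardinals. The bounding number $\mfb(R)$ is the least size of an \emph{unbounded} set, that is, a set $U\subseteq A$ for which no $b\in B$ satisfies $a\mathrel{R}b$ for all $a\in U$. The dominating number $\mfd(R)$ is the least size of a \emph{dominating} set, that is, a set $V\subseteq B$ such that every $a\in A$ satisfies $a\mathrel{R}b$ for some $b\in V$. Given an ideal $\I$ on a set $X$, define $R_\I\subseteq A^X\times B^X$ by
\[
f\mathrel{R_\I}g \iff \{x\in X \mid \neg\, f(x)\mathrel{R}g(x)\}\in\I .
\]
In \cite{Sw} Switzer took $X=\baire$, with $\I$ the null ideal $\Null$, the meager ideal $\Me$ or the ideal $\Kb$ generated by the $\sigma$-compact sets, and with $R$ eventual capture $\in^*$, eventual domination $\leq^*$ or eventual difference $\neq^*$. His main $\ZFC$ theorem arranges the resulting cardinals as follows.

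\begin{theorem}[Switzer, {\cite[Theorem 1.1]{Sw}}]\label{main}
Each cardinal in Figures 1 and 2 is at most every cardinal to which it points.
\end{theorem}

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\mfb(\in^*_\Null)&\longrightarrow&\mfb(\leq^*_\Null)&\longrightarrow&\mfb(\neq^*_\Null)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\mfd(\neq^*_\Null)&\longrightarrow&\mfd(\leq^*_\Null)&\longrightarrow&\mfd(\in^*_\Null)
\end{array}
\]
\caption{The Diagram for $\Null$}
\end{figure}

\begin{figure}[ht]
\[
\begin{array}{ccccc}
\mfb(\in^*_\Kb)&\longrightarrow&\mfb(\leq^*_\Kb)&\longrightarrow&\mfb(\neq^*_\Kb)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\mfb(\in^*_\Me)&\longrightarrow&\mfb(\leq^*_\Me)&\longrightarrow&\mfb(\neq^*_\Me)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\mfd(\neq^*_\Me)&\longrightarrow&\mfd(\leq^*_\Me)&\longrightarrow&\mfd(\in^*_\Me)\\[3pt]
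\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\mfd(\neq^*_\Kb)&\longrightarrow&\mfd(\leq^*_\Kb)&\longrightarrow&\mfd(\in^*_\Kb)
\end{array}
\]
\caption{The Diagram for $\Me$ and $\Kb$}
\end{figure}

The only earlier proof I know is Switzer's; the sequel by Brendle and Switzer \cite{BS} quotes the theorem from \cite{Sw}. Most of that proof concerns $\mfb(\in^*_\I)\leq\mfd(\neq^*_\I)$ and $\mfb(\neq^*_\I)\leq\mfd(\in^*_\I)$. Following Bartoszy\'nski \cite{Bar}, it fixes a doubly indexed partition of $\omega$, introduces spaces of functions and slaloms adapted to the partition, and transfers the cardinals to those spaces. Each of the two inequalities then has its own argument about families of functions, and two more arguments compare $\Kb$ with $\Me$.

The proof given here needs neither the partition, the auxiliary spaces nor the transfer, because it diagonalizes directly against the list of entries of an ordinary slalom. Moreover, it passes from reals to functions only once, and this one step yields every arrow in both figures. The ingredients are classical. The idea of guessing a real by letting each entry of a slalom predict a different coordinate is Bartoszy\'nski's, and it is also the idea behind Switzer's proof. Morphisms of relations are due to Vojt\'a\v s \cite{Voj}, and I follow the treatment of Blass \cite[Section 4]{Blass}. See \cite{CM} for their use with slaloms, and \cite{CGMRS} for slalom cardinals modulo ideals on $\omega$.

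The same method gives the following.

\begin{theorem}\label{collapse}
Suppose $\add(\Null)=\cof(\Null)$. Then $\mfb(R_\I)$ and $\mfd(R_\I)$ are independent of $R\in\{\in^*,\leq^*,\neq^*\}$ and $\I\in\{\Null,\Me,\Kb\}$. If $\add(\Null)=\mfc$, their values are $\mfb_\mfc$ and $\mfd_\mfc$ respectively.
\end{theorem}

Here $\mfb_\kappa$ and $\mfd_\kappa$ are the bounding and dominating numbers of eventual domination on $\kappa^\kappa$, for regular $\kappa$. Under $\CH$ Theorem \ref{collapse} is due to Brendle \cite[Main Theorem 1.2]{BS}. More generally, \cite[Theorem 2.1]{BS} obtains the values $\mfb_\mfc$ and $\mfd_\mfc$ when $\mfc=\mfc^{<\mfc}$ is a successor and $\mfb(R)=\add(\I)=\mfc$. That proof quotes theorems about eventual difference on $\mfc^\mfc$, which are not needed here.

Section 2 contains the whole proof of Theorem \ref{main} and relies on no outside results. Section 3 proves Theorem \ref{collapse}, Section 4 records the consistency results that follow, and Section 5 has some closing remarks.

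Let me fix the remaining notation. A \emph{slalom} is a function $s:\omega\to[\omega]^{<\omega}$ with $|s(n)|\leq n$ for every $n$. For $y,z\in\baire$, the statements $y\in^*s$, $y\leq^*z$ and $y\neq^*z$ mean, respectively, that $y(n)\in s(n)$, $y(n)\leq z(n)$ and $y(n)\neq z(n)$ for all but finitely many $n$. The reals $z+1$ and $\max s$ are computed coordinatewise, with $\max\emptyset=0$. Every ideal $\I$ on a set $X$ is assumed proper, i.e.\ $X\notin\I$. The minimum of an empty collection of cardinals is $\infty$.

\section{The Diagram for an Arbitrary Ideal}

In this section I prove the following form of Theorem \ref{main}.

\begin{theorem}\label{general}
Let $\I\subseteq\J$ be ideals on a set $X$. The seven inequalities of Figure 1 hold with $\I$ in place of $\Null$. Also $\mfb(R_\I)\leq\mfb(R_\J)$ and $\mfd(R_\J)\leq\mfd(R_\I)$ for every relation $R$.
\end{theorem}

Theorem \ref{main} follows by applying the first assertion to $\Null$, $\Me$ and $\Kb$, and the second to $\Kb\subseteq\Me$. This inclusion holds because compact subsets of $\baire$ are nowhere dense.

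For $R\subseteq A\times B$ and $S\subseteq C\times D$, write $R\to S$ if there is a \emph{morphism} from $R$ to $S$, meaning a pair of maps $\varphi:C\to A$ and $\psi:B\to D$ with
\[
\varphi(c)\mathrel{R}b\ \Longrightarrow\ c\mathrel{S}\psi(b)\qquad\text{for all }c\in C,\ b\in B.
\]
Then $\varphi$ sends $S$-unbounded sets to $R$-unbounded sets, and $\psi$ sends $R$-dominating sets to $S$-dominating sets. Thus
\begin{equation}\label{tukey}
R\to S\quad\text{implies}\quad\mfb(R)\leq\mfb(S)\ \text{ and }\ \mfd(S)\leq\mfd(R).
\end{equation}
The \emph{dual} $S^\perp\subseteq D\times C$ is given by $d\mathrel{S^\perp}c\iff\neg\,c\mathrel{S}d$. Directly from the definitions, $\mfb(S^\perp)=\mfd(S)$ and $\mfd(S^\perp)=\mfb(S)$.

\begin{lemma}\label{lift}
If $R\to S$ then $R_\I\to S_\I$. If $R\to S^\perp$ then $R_\I\to(S_\I)^\perp$.
\end{lemma}

\begin{proof}
For the first claim use $f\mapsto\varphi\circ f$ and $g\mapsto\psi\circ g$: at each $x$ where $\varphi(f(x))\mathrel{R}g(x)$ holds, so does $f(x)\mathrel{S}\psi(g(x))$. The second claim follows because $(S^\perp)_\I\subseteq(S_\I)^\perp$. Indeed, $\{x\mid f(x)\mathrel{S}g(x)\}$ and its complement cannot both be in $\I$.
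\end{proof}

Enumerate the eventually zero elements of $\baire$ as $t_0,t_1,\dots$. For $y\in\baire$ let $\hat y(n)$ be the least $m$ such that $t_m$ agrees with $y$ below $(n+1)^2$.

\begin{lemma}\label{diag}
For each slalom $s$ there is $\Delta s\in\baire$ which agrees infinitely often with every $y$ such that $\hat y\in^*s$.
\end{lemma}

\begin{proof}
List the members of $s(0)$, then those of $s(1)$, and so on, as $w_0,w_1,\dots$, continuing with zeros if the list is finite. Put
\[
\Delta s(i)=t_{w_i}(i).
\]
If $\hat y(n)\in s(n)$, then $\hat y(n)=w_i$ for one of the places $i$ used to list $s(n)$. Since $i<0+1+\dots+n<(n+1)^2$, we have $\Delta s(i)=t_{\hat y(n)}(i)=y(i)$. Different $n$ use different places, so there are infinitely many such $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Consider the four implications on the left of the table below. The first three are obvious and the last is Lemma \ref{diag}. Each exhibits the morphism next to it, so Lemma \ref{lift} and \eqref{tukey} give the inequalities on the right.
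\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{Implication}&\text{Morphism}&\text{Inequalities}\\ \hline
y\in^*s\ \Rightarrow\ y\leq^*\max s & {\in^*}\to{\leq^*} & \mfb(\in^*_\I)\leq\mfb(\leq^*_\I)\\
 & & \mfd(\leq^*_\I)\leq\mfd(\in^*_\I)\\ \hline
y\leq^*z\ \Rightarrow\ y\neq^*z+1 & {\leq^*}\to{\neq^*} & \mfb(\leq^*_\I)\leq\mfb(\neq^*_\I)\\
 & & \mfd(\neq^*_\I)\leq\mfd(\leq^*_\I)\\ \hline
y\leq^*z\ \Rightarrow\ \neg(z+1\leq^*y) & {\leq^*}\to(\leq^*)^\perp & \mfb(\leq^*_\I)\leq\mfd(\leq^*_\I)\\ \hline
\hat y\in^*s\ \Rightarrow\ \neg(\Delta s\neq^*y) & {\in^*}\to(\neq^*)^\perp & \mfb(\in^*_\I)\leq\mfd(\neq^*_\I)\\
 & & \mfb(\neq^*_\I)\leq\mfd(\in^*_\I)
\end{array}
\]
These are the seven arrows. Finally $R_\I\subseteq R_\J$, so the identity maps witness $R_\I\to R_\J$, and \eqref{tukey} gives the second assertion.
\end{proof}

\section{Relations with the Cardinal Characteristics on $\omega$}

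I now turn to Theorem \ref{collapse}. Its hypothesis concerns the null ideal, so I need some classical facts, for which see \cite[Chapter 2]{BJ} and \cite[Sections 2 and 5]{Blass}.

\begin{fact}\label{classical}
\leavevmode
\begin{enumerate}
\item (Bartoszy\'nski) $\mfb(\in^*)=\add(\Null)$ and $\mfd(\in^*)=\cof(\Null)$.
\item The cardinal $\add(\Null)$ is regular and uncountable. For $\I\in\{\Null,\Me,\Kb\}$ we have $\add(\Null)\leq\add(\I)\leq\cof(\I)\leq\cof(\Null)\leq\mfc$.
\end{enumerate}
\end{fact}

Until the proof of Theorem \ref{collapse} is complete, assume $\add(\Null)=\cof(\Null)=\theta$, and let $T$ be the relation $\leq$ on $\theta$. Morphisms compose, and exchanging the two maps turns $R\to S$ into $S^\perp\to R^\perp$. First I show that the choice of relation is irrelevant.

\begin{lemma}\label{cycle}
$T\to{\in^*}\to{\leq^*}\to{\neq^*}\to T$.
\end{lemma}

\begin{proof}
For the first arrow, fix an $\in^*$-dominating family $\{s_\alpha\mid\alpha<\theta\}$ and choose $\varphi(y)<\theta$ with $\hat y\in^*s_{\varphi(y)}$. Let $\beta<\theta$. The $s_\alpha$ with $\alpha\leq\beta$ are fewer than $\mfb(\in^*)$ functions into the countable set $[\omega]^{<\omega}$. So there are sets $U(n)\subseteq[\omega]^{<\omega}$ with $|U(n)|\leq n$ such that each of these $s_\alpha$ satisfies $s_\alpha(n)\in U(n)$ for all large $n$. Let $u(n)$ be the union of those members of $U(n)$ that have size at most $n$, and put
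\[
\psi(\beta)(i)=\{t_m(i)\mid m\in u(n)\}\qquad\text{for }n^2\leq i<(n+1)^2.
\]
As $|u(n)|\leq n^2$, this defines a slalom. If $\varphi(y)\leq\beta$ then $\hat y(n)\in u(n)$ for all large $n$, and so $y\in^*\psi(\beta)$.

The two middle arrows are in the table. For the last, dualize $T\to{\in^*}\to(\neq^*)^\perp$ to get ${\neq^*}\to T^\perp$. The relation $T^\perp$ is $<$ on $\theta$, which is contained in $T$.
\end{proof}

Next I show that the choice of ideal is irrelevant. Call $\langle X_\alpha\mid\alpha<\theta\rangle$ a \emph{$\theta$-chain} for an ideal $\I$ on $X$ if it is $\subseteq$-increasing and cofinal in $\I$, its union is $X$, and each $X\setminus X_\alpha$ has size $\mfc$. The following lemma takes the place of the Erd\H os--Sierpi\'nski duality used in \cite{Sw}. Points escaping such a chain are used similarly in \cite[Section 2]{BS}.

\begin{lemma}\label{ideals}
Let $\I$ and $\J$ be ideals with $\theta$-chains on sets $X$ and $Y$ of size $\mfc$. Then $T_\I\to T_\J$.
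\end{lemma}

\begin{proof}
Let $\langle X_\alpha\rangle$ and $\langle Y_\alpha\rangle$ be the chains, and for $y\in Y$ let $\rho(y)$ be the least $\alpha$ with $y\in Y_\alpha$. By a recursion of length $\mfc$ choose an injection $\pi:Y\to X$ with $\pi(y)\notin X_{\rho(y)}$. If $\pi(y)\in X_\alpha$ then $\rho(y)<\alpha$, so $\pi^{-1}[X_\alpha]\subseteq Y_\alpha$. Hence preimages of sets in $\I$ lie in $\J$. For $f:Y\to\theta$ choose $\varphi(f):X\to\theta$ with $\varphi(f)\circ\pi=f$. Then $\varphi(f)\mathrel{T_\I}g$ implies $f\mathrel{T_\J}(g\circ\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
By Lemmas \ref{cycle} and \ref{lift}, $R_\I$ has the same bounding and dominating numbers as $T_\I$. Each $\I\in\{\Null,\Me,\Kb\}$ has $\add(\I)=\cof(\I)=\theta$ and contains all singletons, and the complement of any of its members contains a perfect set. So the partial unions of a base of length $\theta$ form a $\theta$-chain. By Lemma \ref{ideals}, the two numbers do not depend on $\I$. If $\theta=\mfc$, then the ideal $\J$ of bounded subsets of $\mfc$ also has a $\theta$-chain, and $T_\J$ is eventual domination on $\mfc^\mfc$.
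\end{proof}

\begin{corollary}[{\cite[Theorems 1.2 and 1.3]{Sw}}]
If $\add(\Null)=\mfc$, all 18 cardinals exceed $\mfc$. If $\add(\Null)=\cof(\Null)$, each cardinal for $\Null$ equals the corresponding one for $\Me$.
\end{corollary}

\begin{proof}
The second claim is part of Theorem \ref{collapse}. For the first, $\mfc$ is regular, so any $\{f_\alpha\mid\alpha<\mfc\}\subseteq\mfc^\mfc$ is eventually dominated by $\beta\mapsto\sup_{\alpha\leq\beta}f_\alpha(\beta)$. Thus $\mfc<\mfb_\mfc\leq\mfd_\mfc$, and Theorem \ref{collapse} applies.
\end{proof}

\section{Consistency Results}

As observed in \cite{BS}, the $\CH$ case of Theorem \ref{collapse} gives an easier route to the consistency results of \cite{Sw}. The forcing is supplied by the following theorem.

\begin{fact}[Cummings and Shelah, {\cite[Theorems 1 and 2]{CS}}]
Assume $\GCH$ and let $\aleph_2\leq\kappa\leq\lambda$ be regular. Some $\sigma$-closed, $\aleph_2$-c.c.\ forcing makes $\mfb_{\aleph_1}=\kappa$ and $\mfd_{\aleph_1}=2^{\aleph_1}=\lambda$.
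\end{fact}

\begin{corollary}
In this extension $\CH$ holds, and $\mfb(R_\I)=\kappa$ and $\mfd(R_\I)=\lambda=2^\mfc$ for all $R\in\{\in^*,\leq^*,\neq^*\}$ and $\I\in\{\Null,\Me,\Kb\}$.
\end{corollary}

\begin{proof}
The forcing preserves cardinals and adds no reals, so $\add(\Null)=\mfc=\aleph_1$ in the extension. Apply Theorem \ref{collapse}.
\end{proof}

The case $\aleph_2=\kappa<\lambda$ gives item (1) of \cite[Theorem 1.4]{Sw}, the case $\aleph_2<\kappa=\lambda$ gives items (2) and (4), and the case $\aleph_2<\kappa<\lambda$ gives item (3).

\section{Conclusion}

Let me end with two remarks on Section 2. First, all the maps in the table are Borel, and Lemma \ref{lift} only composes with them. The same proof therefore gives Figures 1 and 2 when the cardinals are defined using only Borel functions on $\baire$.

Second, when $X$ is a single point, Theorem \ref{general} contains the classical inequalities $\mfb(\in^*)\leq\mfd(\neq^*)$ and $\mfb(\neq^*)\leq\mfd(\in^*)$. Lemma \ref{diag} is just a proof of these. Beyond this classical case, the higher dimensional diagram requires only Lemma \ref{lift}.

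\end{document}
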